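\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\Du}{\Delta^{\mathrm{u}}}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\hx}{\times^{\mathrm{h}}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
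\newcommand{\conn}{\operatorname{conn}}

\title{Two-sided conditions for bicategorical homotopy pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quillen's Theorem B and its extensions identify the classifying space of a comma construction $F\dn F'$ with a homotopy-fibre product by imposing a condition on one of the two functors. We show, for a lax functor $F$ and an oplax functor $F'$ between bicategories, how the two functors can share this condition. If the transition maps between homotopy-fibre bicategories are $m$-connected for $F$ and $n$-connected for $F'$, then the comparison map is $(m+n+1)$-connected, and this bound is optimal. The estimate follows from a necessary and sufficient condition, valid for every diagram, for the comparison map to be a homotopy equivalence, a $k$-connected map, or a homology isomorphism after every change of base. Applications to monoidal categories and to homotopy excision are included.
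\end{abstract}

\maketitle

\section{Introduction and summary}

A homotopy commutative square of spaces built on maps $A\to B\leftarrow A'$ determines a \emph{whisker map} from its fourth corner to the \emph{homotopy-fibre product} $A\hx_BA'$. This is the space of triples $(a,\gamma,a')$ in which $\gamma$ is a path between the images of $a$ and $a'$. The square is a homotopy pullback when the whisker map is a homotopy equivalence.

For functors $\A\xrightarrow{F}\B\xleftarrow{F'}\A'$, putting arrows $Fa\to F'a'$ in place of paths gives the comma category $F\dn F'$, and with it a whisker map on classifying spaces
\[
w:\BB(F\dn F')\longrightarrow \BB\A\hx_{\BB\B}\BB\A'.
\]
Each arrow $p:b_0\to b_1$ of $\B$ induces two \emph{transition maps}
\[
p_*:\BB(F\dn b_0)\to\BB(F\dn b_1),\qquad p^*:\BB(b_1\dn F')\to\BB(b_0\dn F').
\]
Quillen's Theorem B \cite{Quillen}, in the form given by Barwick and Kan \cite{BK}, says that $w$ is a homotopy equivalence if all the $p_*$ are, or if all the $p^*$ are.

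Cegarra, Heredia, and Remedios \cite[Theorem 3.1]{CHR}, extending \cite{CCH}, proved this for a lax functor $F$ and an oplax functor $F'$ between bicategories. They call the two hypotheses properties $\mathrm{B}_l$ and $\mathrm{B}_o$, and they show that $F$ must have property $\mathrm{B}_l$ if $w$ is to be an equivalence for every $F'$. Later, Ara \cite{Ara} obtained the theorem for strict $\infty$-categories, and Heine \cite[Theorem 4.4.5]{Heine} for $(\infty,\infty)$-categories. Moerdijk and Nuiten \cite{MN} gave a version of Theorem B for the equivalences of a Bousfield localization. In all these results the whole hypothesis falls on one functor. Here we treat diagrams in which neither functor need satisfy it.

We work in the setting of \cite{CHR}, which is recalled in Section \ref{prep}. The main results are in Section \ref{main}. The simplest to state is Corollary \ref{conn}:

\smallskip
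$\bullet$ \emph{If every $p_*$ is $m$-connected and every $p^*$ is $n$-connected, where $-1\le m,n\le\infty$, then $w$ is $(m+n+1)$-connected. For all finite $m$ and $n$ the bound is optimal, already for ordinary categories.}

\smallskip\noindent
The cases $m=\infty$ and $n=\infty$ are the homotopy pullback theorem of \cite{CHR}. More generally, let $\W$ be a class of maps closed under composition and homotopy colimits, such as the homotopy equivalences, the $k$-connected maps, or the isomorphisms for a homology theory. Write $u\pp v$ for the pushout-product of two maps. With no hypothesis on the diagram, Theorem \ref{mainthm} gives the following.

\smallskip
$\bullet$ \emph{If $p_*\pp q^*$ lies in $\W$ for all $1$-cells $p$ and $q$ in the same component of $\B$, then $w$ lies in $\W$.}

\smallskip
$\bullet$ \emph{The following properties are equivalent:}

- \emph{The whisker map lies in $\W$ after every change of base $\D\to\B$.}

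- \emph{It lies in $\W$ after change of base to every finite zigzag of $1$-cells.}

- \emph{The maps $p_*\pp p^*$ lie in $\W$, and so does one explicit cobase change of $p_*\pp q^*$ for each zigzag joining $p$ to $q$.}

\smallskip\noindent
In homology the criterion becomes numerical (Corollaries \ref{exact} and \ref{primes}).

\smallskip
$\bullet$ \emph{Let $\BB\B$ be connected. Over a field, the least homological connectivity of the whisker map under changes of base is exactly $m+n+1$, where $m$ and $n$ are the least homological connectivities of the two families of transition maps.}

\smallskip
$\bullet$ \emph{Suppose also that the components of the spaces $\BB(F\dn b)$ and $\BB(b\dn F')$ are simply connected. Then the whisker map is a homotopy equivalence after every change of base if and only if, for each prime field $K$, all the $p_*$ or all the $p^*$ are isomorphisms on $K$-homology. Which of the two it is may depend on $K$.}

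\smallskip
As far as we know, these statements are new even for ordinary categories. They have two limitations. First, the converses concern the whisker map together with its changes of base; Remark \ref{limits} shows why. Second, although the core of the argument is simplicial, we have not transferred it to the higher-dimensional comma constructions of \cite{Ara,Heine}.

Pushout-products and joins are familiar from the refinements of the Blakers--Massey theorem by Chach\'olski, Scherer, and Werndli \cite{CSW} and by Anel, Biedermann, Finster, and Joyal \cite{ABFJ}. W\"arn \cite{Warn} derives the latter from a description of the path spaces of a pushout by zigzags. Those results concern pushout squares, and they suggested the form of our hypothesis. Our criterion is a two-sided counterpart of Rezk's characterization of sharp maps \cite{Rezk} (see also \cite[Lemma 2.1]{CHR}), with zigzags in place of single simplices. As in \cite{MN}, we argue by attaching horns. The additional step is Lemma \ref{horns}, which resolves a horn attachment by wedges and so reduces the problem to trees.

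Section \ref{appl} specializes to monoidal categories and recovers the classical Blakers--Massey theorem from the same estimate. Section \ref{long} replaces the single arrow $Fa\to F'a'$ by longer zigzags, which gives a bicategorical model for the homotopy-fibre product of every diagram. The computations with bicategories are collected in Section \ref{app}.

\section{Preparation: Closed classes, diagrams, and change of base}\label{prep}

We pass freely between simplicial sets and CW-complexes, and we refer to \cite{GJ} for simplicial homotopy theory. An \emph{equivalence} is a weak homotopy equivalence. For two maps, $f\simeq g$ means that they are joined by a chain of equivalences of arrows. Results of \cite{CHR} are numbered as in the arXiv version of April 2014.

\subsection{Closed classes of maps.}
For $-1\le k\le\infty$, a map is \emph{$k$-connected} if it is equivalent to a relative CW-complex without cells of dimension $\le k$. Thus every map is $(-1)$-connected, and the $\infty$-connected maps are the equivalences. We write $C(u)$ for the mapping cone of $u$, pointed at its vertex. For a field $K$, we let $\conn_K(u)$ be the supremum of the $k$ such that $\widetilde H_i(C(u);K)=0$ for all $i\le k$.

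A class $\W$ of maps is \emph{closed} if it satisfies the following (cf.\ the saturated classes of \cite[\S5.5.5]{Lurie}):
\begin{itemize}
\item[-] it contains the equivalences, and with $f$ it contains every $g\simeq f$;
\item[-] it is closed under composition;
\item[-] a map of small diagrams whose components lie in $\W$ induces a map in $\W$ on homotopy colimits.
\end{itemize}
Standard examples are the $k$-connected maps, the maps with $\conn_K\ge k$, and the isomorphisms for a homology theory. A closed class has three further properties.
\begin{itemize}
\item[(C1)] It is stable under homotopy cobase change.
\item[(C2)] If $f$ and $gf$ lie in $\W$, so does $g$.
\item[(C3)] A map $E\to E'$ over $D$ lies in $\W$ if the induced maps on homotopy fibres over the vertices of $D$ do.
\end{itemize}
Indeed, a cobase change of $f$ is the homotopy pushout of a span of arrows $1\leftarrow 1\to f$, and $g$ is that of $1\leftarrow f\to gf$. For (C3), make $E$ and $E'$ Kan fibrations over $D$. By \cite[Lemma IV.5.2]{GJ}, the map is then the homotopy colimit of its restrictions over the simplices of $D$.

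The \emph{pushout-product} $u\pp v$ of $u:U_0\to U_1$ and $v:V_0\to V_1$ is the map from the homotopy pushout of $U_1\times V_0\leftarrow U_0\times V_0\to U_0\times V_1$ to $U_1\times V_1$. We use these standard facts, in either variable.
\begin{itemize}
\item[(P1)] If $u'$ is a homotopy cobase change of $u$, then $u'\pp v$ is one of $u\pp v$.
\item[(P2)] The map $(u_2u_1)\pp v$ is a homotopy cobase change of $u_1\pp v$ followed by $u_2\pp v$.
\item[(P3)] The cone of $u\pp v$ is $C(u)\wedge C(v)$, and its homotopy fibres are the joins of a homotopy fibre of $u$ with one of $v$. If $u$ is $m$-connected and $v$ is $n$-connected, then $u\pp v$ is $(m+n+1)$-connected.
\end{itemize}

\subsection{Covariant and contravariant maps.}
For simplicial maps $E\to L\leftarrow D$, write $E_D=D\times_LE$. For a simplex $x:\Delta^n\to L$, write $E_x$ for the corresponding pullback. The functor $D\mapsto E_D$ preserves colimits and monomorphisms. By \cite[Lemma IV.5.2]{GJ} again:
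\begin{itemize}
\item[(G)] A map $E\to E'$ over $L$ is an equivalence if $E_x\to E'_x$ is an equivalence for every simplex $x$ of $L$.
\end{itemize}

Call $X\to L$ \emph{covariant} if $X_{x(n)}\to X_x$ is an equivalence for every simplex $x:\Delta^n\to L$. Call $Y\to L$ \emph{contravariant} if $Y_{x(0)}\to Y_x$ always is. Both properties are stable under pullback, and passing to opposites exchanges them. The \emph{transition maps} along an edge $p:b_0\to b_1$ are the inclusions
\[
X(p):X_{b_0}\to X_p\simeq X_{b_1},\qquad Y(p):Y_{b_1}\to Y_p\simeq Y_{b_0}.
\]
Since pullback preserves pushouts, we have:
\begin{itemize}
\item[(E)] If $D'$ is obtained from $D$ by attaching an edge $p$ at its source, then $Y_D\to Y_{D'}$ is an equivalence and $X_D\to X_{D'}$ is a cobase change of $X(p)$. If $p$ is attached at its target, the roles of $X$ and $Y$ are exchanged.
\end{itemize}

Part (ii) of the next lemma is an elementary case of the theory of smooth and proper maps; see \cite[\S4.4]{Cisinski}. For $E\to\Delta^n$, let $E_{\le j}$ and $E_{\ge j}$ be the preimages of the faces spanned by $0,\dots,j$ and by $j,\dots,n$.

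\begin{lemma}\label{key}
Let $Y\to\Delta^n$ be contravariant and let $E\to\Delta^n$ be any map.

$(i)$ The subcomplexes $E\times_{\Delta^n}Y$ and $N=\bigcup_jE_{\le j}\times Y_{\ge j}$ of $E\times Y$ lie in a subcomplex $U$, natural in $E$, and both inclusions into $U$ are equivalences.

$(ii)$ If a map $E\to E'$ over $\Delta^n$ restricts to equivalences $E_{\le j}\to E'_{\le j}$ for all $j$, then $Y_E\to Y_{E'}$ is an equivalence.
\end{lemma}

\begin{proof}
$(i)$ An $r$-simplex of $E\times Y$ lies over a pair of maps $\kappa,\lambda:[r]\to[n]$. Let $U$ consist of the simplices with $\kappa(i)\le\lambda(i)$ for all $i$. The fibre product is defined by $\kappa=\lambda$, and $N$ by $\kappa(r)\le\lambda(0)$. All three constructions commute with pullback in $E$, so by (G) we may assume that $E$ is a simplex. Let its first vertex $0$ lie over $i$.

The directed homotopy from the constant map $0$ to the identity of $E$ preserves the inequalities defining $U$ and $N$. Hence both deformation retract onto $\{0\}\times Y_{\ge i}$. By contravariance, $\{0\}\times Y_i$ is included by equivalences in $\{0\}\times Y_{\ge i}$ and in $E\times_{\Delta^n}Y$. This proves $(i)$.

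$(ii)$ The complex $N$ is obtained by gluing the products $E_{\le j}\times Y_{\ge j}$ successively along their subcomplexes $E_{\le j}\times Y_{\ge j+1}$. So $E\to E'$ induces an equivalence on $N$, and $(i)$ applies.
\end{proof}

Let $X\to L$ be covariant and $Y\to L$ contravariant, and put $M=X\times_LY$. For each $D\to L$ there is a whisker map
\[
w_D:M_D\longrightarrow X_D\hx_DY_D.
\]
When $D$ is weakly contractible, we identify it with the inclusion $M_D\to X_D\times Y_D$. A \emph{left cell complex} is a transfinite composite of cobase changes of horn inclusions $\Lambda^n_k\subset\Delta^n$ with $k<n$.

\begin{corollary}\label{cells}
$(i)$ If $E\to E'$ is a left cell complex over $L$, then $Y_E\to Y_{E'}$ is an equivalence.

$(ii)$ For an edge $p$ of $L$, we have $w_p\simeq X(p)\pp Y(p)$.

$(iii)$ For a simplex $x:\Delta^n\to L$ with spine $\Sp\subseteq\Delta^n$, the inclusions $X_{\Sp}\to X_x$, $Y_{\Sp}\to Y_x$, and $M_{\Sp}\to M_x$ are equivalences.
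\end{corollary}

\begin{proof}
$(i)$ For $k<n$, the horn $\Lambda^n_k$ is contractible and contains the face spanned by $0,\dots,n-1$. By Lemma \ref{key}$(ii)$, its inclusion pulls back to a trivial cofibration. These are stable under cobase change and transfinite composition.

$(ii)$ For $n=1$ and $E=X_p$, the inclusion $N\to X_p\times Y_p$ is $X(p)\pp Y(p)$.

$(iii)$ The fibre $X_{x(j)}$ is included by equivalences in $(X_{\Sp})_{\le j}$, by (E), and in $(X_x)_{\le j}$, by covariance. So $(X_{\Sp})_{\le j}\to(X_x)_{\le j}$ is an equivalence for every $j$. The case $j=n$ is the claim for $X$, and the claim for $Y$ is dual. Lemma \ref{key}$(ii)$ gives the claim for $M$.
\end{proof}

\begin{lemma}\label{leftfib}
Let $h:E\times\Delta^1\to E$ be a homotopy from the identity to the constant map at a vertex $e$, stationary at $e$. For every left fibration $X\to E$, the fibre $X_e$ is a deformation retract of $X$. In particular, left fibrations are covariant.
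\end{lemma}

\begin{proof}
The inclusion $X\times\{0\}\cup X_e\times\Delta^1\subseteq X\times\Delta^1$ is left anodyne \cite[Corollary 2.1.2.7]{Lurie}. So $h$ lifts to a homotopy of $X$ that starts at the identity and is stationary on $X_e$. It ends in $X_e$. For the last claim take $E=\Delta^n$ and $e=n$.
\end{proof}

\subsection{Homotopy-fibre product bicategories.}\label{bicat}
From now on $F:\A\to\B$ is a lax functor and $F':\A'\to\B$ is an oplax functor between small bicategories. Their constraints are written $\widehat F$ and $\widehat F'$. A \emph{homomorphism} has invertible constraints, a \emph{$2$-functor} has identity constraints, and \emph{normal} means that the unit constraints are identities.

The bicategory $F\dn F'$ of \cite[\S2.3]{CHR} has objects $(a,f,a')$, with $f:Fa\to F'a'$. Its $1$-cells $(u,\beta,u')$ consist of $1$-cells $u$ of $\A$ and $u'$ of $\A'$ and a $2$-cell
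\[
\beta:F'u'\circ f_0\Rightarrow f_1\circ Fu.
\]
Its $2$-cells $(u,\beta,u')\Rightarrow(\bar u,\bar\beta,\bar u')$ are the pairs $(\alpha,\alpha')$ of $2$-cells with $(f_1\circ F\alpha)\cdot\beta=\bar\beta\cdot(F'\alpha'\circ f_0)$. One composes $1$-cells by pasting the $2$-cells $\beta$, preceded by $\widehat F'$ and followed by $\widehat F$. The projections $P$ to $\A$ and $P'$ to $\A'$ are $2$-functors.

We write $\B$ for $1_\B$ in this notation, and we regard objects and $1$-cells of $\B$ as normal homomorphisms from $[0]$ and $[1]$. Composition with $p:b_0\to b_1$ gives $2$-functors $p_*:F\dn b_0\to F\dn b_1$ and $p^*:b_1\dn F'\to b_0\dn F'$. The induced maps on classifying spaces, denoted by the same symbols, are the \emph{transition maps} of $F$ and $F'$.

Let $\Du\B$ be the simplicial set of normal lax functors $[n]\to\B$. We quote four facts from \cite{CHR}.
\begin{itemize}
\item[(F1)] The classifying space $\BB$ is a functor on lax functors and on oplax functors, and lax or oplax transformations induce homotopies. A chain of equivalences, natural on normal lax functors, joins $\BB\B$ to $|\Du\B|$. (Lemmas 2.3 and 2.4, and the proof of Corollary 6.5.)
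\item[(F2)] $F\dn F'$ is the pullback of $F$ and $P:\B\dn F'\to\B$ in the category of lax functors. (Lemma 2.2.)
\item[(F3)] If $\A$ is a category with initial object $0$, the natural homomorphism $J:F0\dn F'\to F\dn F'$ induces an equivalence. Dually, so does $J':F\dn F'1\to F\dn F'$ if $\A'$ is a category with terminal object $1$. For $p:b_0\to b_1$, the inclusions $b_1\dn F'\to p\dn F'$ and $F\dn b_0\to F\dn p$ are homotopic to $Jp^*$ and $J'p_*$. (Lemma 3.3 and the proof of Lemma 3.4.)
\item[(F4)] The projections $P:F\dn\B\to\A$ and $P':\B\dn F'\to\A'$ induce equivalences. In particular $\BB(b\dn\B)$ is contractible. (Corollary 3.5.)
\end{itemize}

For an oplax functor $H:\C\to\D$, the projection $P':\D\dn H\to\C$ has an oplax section
\begin{equation}\label{S}
S:\C\to\D\dn H,\qquad c\mapsto(Hc,1,c),\quad t\mapsto(Ht,1,t),\quad \tau\mapsto(H\tau,\tau).
\end{equation}
Its constraints are $(\widehat H,1)$, and we have suppressed the unit constraints of $\D$. It satisfies $PS=H$, and it induces an equivalence by (F4).

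Let $\bar F':F\dn F'\to F\dn\B$ be the oplax functor that applies $F'$ to the last entries. The $1$-cells $f$ and the $2$-cells $\beta$ form a lax transformation $\omega':FP\Rightarrow P'$ on $F\dn\B$. As in the proof of \cite[Theorem 3.1]{CHR}, the composite of $\BB\bar F'$ with $\BB\omega'$ is a homotopy $\BB F\,\BB P\Rightarrow\BB F'\,\BB P'$. It defines the whisker map
\[
w:\BB(F\dn F')\longrightarrow\BB\A\hx_{\BB\B}\BB\A'.
\]

\subsection{Change of base.}
A \emph{change of base} is a normal homomorphism $G:\D\to\B$. It gives a strict pullback square of $2$-functors
\begin{equation}\label{bc}
\vcenter{\xymatrix@R=18pt{F\dn G\dn F'\ar[r]\ar[d]&G\dn F'\ar[d]^{P}\\ F\dn G\ar[r]^-{P'}&\D,}}
\end{equation}
whose corner has as objects the diagrams $Fa\to Gd\to F'a'$. We write
\[
w_G:\BB(F\dn G\dn F')\longrightarrow\BB(F\dn G)\hx_{\BB\D}\BB(G\dn F')
\]
for its whisker map. The next two lemmas are proved in Section \ref{app}.

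\begin{lemma}\label{identity}
For $G=1_\B$, we have $w_G\simeq w$.
\end{lemma}

\begin{lemma}\label{model}
Let $L=\Du\B$. The map $Y=\Du(\B\dn F')\to L$ is contravariant. There is a covariant map $X\to L$, together with a map $\Du(F\dn\B)\to X$ over $L$, such that for every change of base $G$, with $D=\Du\D$, the induced maps
\[
\Du(F\dn G)\to X_D,\qquad \Du(G\dn F')\to Y_D,\qquad \Du(F\dn G\dn F')\to M_D
\]
are equivalences. In particular $w_G\simeq w_D$. Moreover $X(p)\simeq p_*$ and $Y(p)\simeq p^*$ for every $1$-cell $p$.
\end{lemma}

\section{Comparing with homotopy pullbacks on classifying spaces}\label{main}

A \emph{zigzag} in $\B$ is a finite string of $1$-cells of alternating directions, identities being allowed. We regard it as a change of base, defined on the poset that has the string as its Hasse diagram. A \emph{bridge} from $p$ to $q$ is a zigzag
\begin{equation}\label{bridge}
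\bullet\xleftarrow{\ p\ }c_0\longrightarrow c_1\longleftarrow\cdots\longrightarrow c_{2r+1}\xleftarrow{\ q\ }\bullet\qquad(r\ge0).
\end{equation}
One exists exactly when $p$ and $q$ lie in the same component of $\BB\B$. We write $Z$ for the part from $c_0$ to $c_{2r+1}$, and $pZ$, $Zq$, $pZq$ for its extensions. The bridge gives two maps induced by inclusion,
\[
p_Z:\BB(F\dn Z)\to\BB(F\dn pZ),\qquad q^Z:\BB(Z\dn F')\to\BB(Zq\dn F').
\]
By (E) and Lemma \ref{model}, they are homotopy cobase changes of $p_*$ and $q^*$.

\begin{theorem}\label{mainthm}
Let $\A\xrightarrow{F}\B\xleftarrow{F'}\A'$ be any diagram of bicategories with $F$ lax and $F'$ oplax, and let $\W$ be a closed class of maps.

$(i)$ The following properties are equivalent, and they imply that $w\in\W$.
\begin{itemize}
\item[(a)] $w_G\in\W$ for every change of base $G$.
\item[(b)] $w_G\in\W$ for every zigzag $G$.
\item[(c)] $p_*\pp p^*\in\W$ for every $1$-cell $p$, and $p_Z\pp q^Z\in\W$ for every bridge $pZq$.
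\end{itemize}

$(ii)$ These properties hold if $p_*\pp q^*\in\W$ whenever $p$ and $q$ lie in the same component.

$(iii)$ If they hold, then the map $\pt\to C(p_*)\wedge C(q^*)$ lies in $\W$ whenever $p$ and $q$ lie in the same component.
\end{theorem}

We prove a simplicial version first. Until its proof is complete, $X\to L$ is any covariant map, $Y\to L$ is any contravariant map, and $M=X\times_LY$. A zigzag in $L$ is a map to $L$ from a path whose edges alternate in direction; edges may have degenerate images. For a bridge \eqref{bridge} in $L$, let
\[
p_Z:X_Z\to X_{pZ},\qquad q^Z:Y_Z\to Y_{Zq}
\]
be the inclusions.

\begin{proposition}\label{simp}
The following properties are equivalent.
\begin{itemize}
\item[(a)] $w_D\in\W$ for every map $D\to L$.
\item[(b)] $w_D\in\W$ for every zigzag $D\to L$.
\item[(c)] $X(p)\pp Y(p)\in\W$ for every edge $p$, and $p_Z\pp q^Z\in\W$ for every bridge.
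\end{itemize}
They hold if $X(p)\pp Y(q)\in\W$ for all edges $p$ and $q$ in the same component of $L$.
\end{proposition}

The proof takes three lemmas.

\begin{lemma}\label{btoc}
Property \textup{(b)} implies property \textup{(c)}.
\end{lemma}

\begin{proof}
A single edge is a zigzag, so the first half of (c) follows from Corollary \ref{cells}$(ii)$. Given a bridge, consider the subcomplex
\[
Q=(X_{pZ}\times Y_{pZ})\cup(X_{Zq}\times Y_{Zq})\subseteq X_{pZq}\times Y_{pZq}.
\]
Its two pieces meet in $X_Z\times Y_Z$. The inclusion $M_{pZq}\to Q$ is therefore the homotopy pushout of $w_{pZ}\leftarrow w_Z\to w_{Zq}$, and it lies in $\W$. As $w_{pZq}\in\W$, (C2) shows that $Q\to X_{pZq}\times Y_{pZq}$ lies in $\W$. By (E), the inclusions
\[
X_Z\to X_{Zq},\quad X_{pZ}\to X_{pZq},\quad Y_Z\to Y_{pZ},\quad Y_{Zq}\to Y_{pZq}
\]
are equivalences. So the inclusion of $Q$ is equivalent to that of $(X_{pZ}\times Y_Z)\cup(X_Z\times Y_{Zq})$ in $X_{pZ}\times Y_{Zq}$, which is $p_Z\pp q^Z$.
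\end{proof}

A \emph{tree extension} of $D\to L$ is obtained by finitely many successive attachments, over $L$, of an edge at one of its two ends. A \emph{tree} is a tree extension of a point.

\begin{lemma}\label{trees}
If \textup{(c)} holds, then $w_T\in\W$ for every tree $T\to L$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. For a point, $w_T$ is an isomorphism. Let $T$ be obtained from a tree $T'$ by attaching an edge $p$ at a vertex $c$. Property (c) is unchanged on passing to opposites and exchanging $X$ and $Y$, so we may assume that $c$ is the source of $p$. Put
\[
Q=(X_{T'}\times Y_{T'})\cup(X_p\times Y_p)\subseteq X_T\times Y_T.
\]
The two pieces meet in $X_c\times Y_c=M_c$. Thus $M_T\to Q$ is the homotopy pushout of $w_{T'}\leftarrow w_c\to w_p$. It lies in $\W$ by induction and Corollary \ref{cells}$(ii)$.

Since $Y_c\to Y_p$ and $Y_{T'}\to Y_T$ are equivalences, the remaining inclusion $Q\to X_T\times Y_T$ is equivalent to
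\[
(X_{T'}\times Y_{T'})\cup(X_T\times Y_c)\longrightarrow X_T\times Y_{T'}.
\]
This is $u\pp v$, for the inclusions $u:X_{T'}\to X_T$ and $v:Y_c\to Y_{T'}$. Build $T'$ from $c$ one edge at a time, $\{c\}=T_0\subset T_1\subset\cdots\subset T_s=T'$, and let $v_i:Y_{T_i}\to Y_{T_{i+1}}$ be the inclusions. By (P2) it suffices to show that each $u\pp v_i$ lies in $\W$.

If the new edge $q$ of $T_{i+1}$ is attached at its source, then $v_i$ is an equivalence. Otherwise, follow the path in $T_i$ from $c$ to the target of $q$, and insert degenerate edges to obtain a map $Z\to T_i$ for which $pZq$ is a bridge. Then $u$ is a cobase change of $p_Z$, and $v_i$ is one of $q^Z$. So $u\pp v_i\in\W$ by (c) and (P1).
\end{proof}

Call a weakly contractible $D\to L$ \emph{good} if $w_{D'}\in\W$ for all its tree extensions $D'$, including $D$ itself.

\begin{lemma}\label{horns}
Let $D$ be good, and let $D^+=D\cup_{\Lambda^n_k}\Delta^n$ be obtained by attaching a simplex along any horn, over $L$. Then $D^+$ is good.
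\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, $D^+$ is a tree extension of $D$. Let $n\ge2$. Then $D^+$ has the same vertices as $D$, so any tree extension of $D^+$ arises by attaching the same simplex to a tree extension of $D$, which is good. It therefore suffices to prove that $w_{D^+}\in\W$.

Write $\Lambda=\Lambda^n_k$. Point $\Lambda$ and $\Delta^n$ at $k$, and point $D$ at the image of $k$. Consider the two-sided bar construction for the wedge,
\[
D_r=D\vee\underbrace{\Lambda\vee\cdots\vee\Lambda}_{r}\vee\Delta^n\qquad(r\ge0).
\]
Its outer faces send the first copy of $\Lambda$ to $D$ and the last copy to $\Delta^n$, and its inner faces fold two adjacent copies together. It is a simplicial object of weakly contractible simplicial sets over $D^+$, and hence over $L$.

\emph{Step 1: each $w_{D_r}$ lies in $\W$.} The horn $\Lambda$ is built from the vertex $k$ by horn attachments of dimension less than $n$. Namely, take the faces $\sigma\supsetneq\{k\}$ of $\Lambda$ in order of dimension, and attach each along the horn that omits $\sigma\setminus\{k\}$. By induction, $D\vee\Lambda\vee\cdots\vee\Lambda$ is good. Wedging on the spine $\Sp\subset\Delta^n$ is a tree extension, so the whisker map over $D\vee\Lambda\vee\cdots\vee\Lambda\vee\Sp$ lies in $\W$. By Corollary \ref{cells}$(iii)$, it is equivalent to $w_{D_r}$.

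\emph{Step 2: for every $E\to L$, the map $\operatorname{diag}E_{D_\bullet}\to E_{D^+}$ is an equivalence.} Fix a degree $s$. The simplicial set $r\mapsto(D_r)_s$ is a graph. Its vertex set is $D_s\vee\Delta^n_s$. It has one nondegenerate edge for each element of $\Lambda_s$ other than the base point, joining the two images of that element. Since $\Lambda_s\to\Delta^n_s$ is injective, the part of this graph over any element of $D^+_s$ is a star or a point, and so is contractible. The fibres of $(E_{D_\bullet})_s\to(E_{D^+})_s$ are these same graphs. The map is thus an equivalence in each degree $s$, and hence on diagonals.

Apply Step 2 to $M$, $X$, and $Y$. The diagonal commutes with products, so $w_{D^+}$ is equivalent to
\[
\operatorname{diag}M_{D_\bullet}\longrightarrow\operatorname{diag}(X_{D_\bullet}\times Y_{D_\bullet}).
\]
This is the homotopy colimit over $\Delta^{\op}$ of the maps $w_{D_r}$, and it lies in $\W$ by Step 1.
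\end{proof}

\begin{proof}[Proof of Proposition \ref{simp}]
Clearly (a) implies (b), and Lemma \ref{btoc} gives (c) from (b).

Assume (c). By Lemma \ref{trees}, every point of $L$ is good. The union of an increasing chain of good simplicial sets is good. Indeed, a tree extension of the union is the union of tree extensions of all sufficiently late terms, and such unions are homotopy colimits and commute with products. By Lemma \ref{horns} and transfinite induction, everything built from a point by horn attachments over $L$ is good.

Now take any $D\to L$ and a vertex $d$ of $D$. Factor $\{d\}\to D$ as a transfinite sequence of horn attachments followed by a Kan fibration $\widetilde D\to D$. Then $M_{\widetilde D}$, $X_{\widetilde D}$, and $Y_{\widetilde D}$ are the homotopy fibres over $d$ of $M_D$, $X_D$, and $Y_D$. So $w_D$ induces $w_{\widetilde D}$ on homotopy fibres over $d$, and this map lies in $\W$. By (C3), $w_D\in\W$. This proves (a).

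The last statement follows from (P1), because $p_Z$ and $q^Z$ are cobase changes of $X(p)$ and $Y(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $X$ and $Y$ from Lemma \ref{model}. Zigzags in $\B$ are the same as zigzags in $\Du\B$, and by that lemma properties (b) and (c) of the theorem agree with those of Proposition \ref{simp}. Property (a) of the proposition implies (a) of the theorem, which trivially implies (b). With Lemma \ref{identity}, this proves $(i)$ and $(ii)$.

For $(iii)$, choose a bridge $pZq$. The map from a point to the cone of $p_Z\pp q^Z$ is a homotopy cobase change of $p_Z\pp q^Z$, so it lies in $\W$. By (P3), this cone is $C(p_Z)\wedge C(q^Z)\simeq C(p_*)\wedge C(q^*)$.
\end{proof}

For the examples below, note that when $\B$ is a category, any covariant and any contravariant diagram of simplicial sets on $\B$ occur as the transition maps of some $F$ and $F'$. One replaces each simplicial set by its category of simplices and takes Grothendieck constructions. Then $F\dn b$ and $b\dn F'$ are related to the fibres over $b$ by adjunctions, compatibly with the transition maps.

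\begin{corollary}\label{conn}
$(i)$ If every $p_*$ is $m$-connected and every $p^*$ is $n$-connected, with $-1\le m,n\le\infty$, then $w$ and all the $w_G$ are $(m+n+1)$-connected.

$(ii)$ For any two maps $u$ and $v$, there is a diagram of categories with $\B=[1]$ whose non-identity transition maps are $u$ and $v$, and for which $w\simeq u\pp v$. In particular, the bound in $(i)$ is optimal for all finite $m$ and $n$.
\end{corollary}

\begin{proof}
Part $(i)$ is Theorem \ref{mainthm}$(ii)$ with (P3). The first claim of $(ii)$ follows from the preceding remark, Lemmas \ref{identity} and \ref{model}, and Corollary \ref{cells}$(ii)$. Taking $u:S^m\to\pt$ and $v:S^n\to\pt$, with $S^{-1}=\emptyset$, gives $w\simeq(S^{m+n+1}\to\pt)$. This map is not $(m+n+2)$-connected.
\end{proof}

Part $(ii)$ also shows that Theorem \ref{mainthm}$(ii)$ is the best possible statement that refers only to the homotopy types of the transition maps. In homology, the bound is attained by every diagram after a change of base. For a field $K$, put
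\[
m_K=\inf_p\conn_K(p_*),\qquad n_K=\inf_p\conn_K(p^*).
\]

\begin{corollary}\label{exact}
If $\BB\B$ is connected, then the minimum of $\conn_K(w_G)$ over all changes of base $G$ equals $m_K+n_K+1$. It is attained at a zigzag.
\end{corollary}

\begin{proof}
The maps $p_*\pp q^*$ and $\pt\to C(p_*)\wedge C(q^*)$ have the same cone. By the K\"unneth formula, both have $\conn_K$ equal to $\conn_K(p_*)+\conn_K(q^*)+1$. Let $\W$ be the class of maps with $\conn_K\ge k$. By parts $(ii)$ and $(iii)$ of Theorem \ref{mainthm}, its properties (a) and (b) hold exactly when $k\le m_K+n_K+1$.
\end{proof}

\begin{corollary}\label{primes}
If $\BB\B$ is connected, the following properties are equivalent.
\begin{itemize}
\item[$(i)$] Every $w_G$ is an isomorphism on integral homology.
\item[$(ii)$] For each prime field $K$, all the $p_*$ or all the $p^*$ are isomorphisms on $K$-homology.
\end{itemize}
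If the components of all the spaces $\BB(F\dn b)$ and $\BB(b\dn F')$ are simply connected, they are also equivalent to:
\begin{itemize}
\item[$(iii)$] Every $w_G$ is a homotopy equivalence.
\end{itemize}
\end{corollary}

\begin{proof}
A map is an isomorphism on integral homology if and only if it is one over every prime field. So $(i)$ and $(ii)$ are equivalent by Corollary \ref{exact}, and $(iii)$ implies them.

Assume $(ii)$ and the condition on components. If some $p_*$ is not bijective on $\pi_0$, then all the $q^*$ are isomorphisms over every prime field. They are then equivalences by Whitehead's theorem, and Corollary \ref{conn} gives $(iii)$. The same holds with the two families exchanged.

Otherwise all transition maps are bijective on $\pi_0$. By van Kampen's theorem, each $p_*\pp q^*$ is then a disjoint union of maps between simply connected spaces. It is a homology isomorphism by (P3) and $(ii)$, and hence an equivalence. Theorem \ref{mainthm}$(ii)$ gives $(iii)$.
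\end{proof}

\begin{remark}\label{limits}
Let $\W$ be the class of equivalences. Three examples delimit Theorem \ref{mainthm}.

(1) \emph{The converse needs changes of base.} Let $\B=[2]$, and suppose that $(1\to2)_*$ and $(0\to1)^*$ are equivalences. By Lemma \ref{key}, both $M$ and $X\times Y$ are then equivalent to $X_{\le1}\times Y_{\ge1}$. So $w$ is an equivalence, although $(0\to1)_*$ and $(1\to2)^*$ are arbitrary.

(2) \emph{The length of the zigzags cannot be bounded.} Let $\B$ be a poset of the shape \eqref{bridge}, and let all transition maps be equivalences except $p_*$ and $q^*$. If a zigzag $G$ is too short to contain both $p$ and $q$, then $w_G$ is an equivalence, by Proposition \ref{simp} applied over $G$. The proof of Lemma \ref{btoc} then gives $w\simeq p_*\pp q^*$.

(3) \emph{Neither $(ii)$ nor $(iii)$ can be reversed in general.} Let $A$ be an acyclic space that is not contractible. For $\B=[1]$, with transition maps $\emptyset\to\pt$ and $A\to\pt$, the conclusion of $(iii)$ holds, but $w\simeq(A\to\pt)$.

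Next let $\B=(0\xleftarrow{p}1\xrightarrow{q}2)$. Give $F$ the homotopy-fibres $\pt,\emptyset,\emptyset$ and $F'$ the homotopy-fibres $\pt,\pt,A$. Then $p_*\pp q^*\simeq(A\to\pt)$ is not an equivalence. Yet (c) holds. Only bridges from $p$ to $q$ need checking, and in these $Z$ ends with a copy of $q$ followed by identities. So $q^Z$ is a cobase change of $A\to\pt$ along a null-homotopic map. It is therefore a cobase change of the equivalence $\pt\to\Sigma A$.
\end{remark}

\section{Homotopy pullbacks of monoidal categories, and excision}\label{appl}

Regard a monoidal category $(\M,\otimes)$ as a bicategory with one object, and a strong monoidal functor as a homomorphism. For monoidal functors $\N\xrightarrow{F}\M\xleftarrow{F'}\N'$, the transition maps are induced by $x\otimes-$ on $F\dn *$ and by $-\otimes y$ on $*\dn F'$, for objects $x,y$ of $\M$; see \cite[\S4]{CHR}. Theorem \ref{mainthm} and Corollary \ref{conn} specialize as follows.

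\begin{theorem}\label{mon}
If $\W$ is a closed class containing $\BB(x\otimes-)\pp\BB(-\otimes y)$ for all $x,y\in\M$, then it contains
\[
w:\BB(F\dn F')\to\BB(\N,\otimes)\hx_{\BB(\M,\otimes)}\BB(\N',\otimes).
\]
In particular, if the maps $\BB(x\otimes-)$ are $m$-connected and the maps $\BB(-\otimes y)$ are $n$-connected, then $w$ is $(m+n+1)$-connected.
\end{theorem}

\begin{example}
Here is a homotopy pullback in which neither functor has property $\mathrm B_l$ or $\mathrm B_o$, as required of it in \cite{CHR}. Let $A=\mathbb Q/\mathbb Z$. For a prime $\ell$, let $N_\ell$ be the monoid $A\times\mathbb N$ with product $(s,i)(t,j)=(s+\ell^it,\,i+j)$. Let $F:N_2\to\mathbb N$ and $F':N_3^{\op}\to\mathbb N$ be the projections, viewed as functors between discrete monoidal categories.

The monoid $N_\ell$ is the Grothendieck construction for the action of $\mathbb N$ on the group $A$ by powers of $\ell$. So the transition maps of $F$ and $F'$ are the self-maps of $K(A,1)$ given by $2^i$ and $3^j$. Their homotopy fibres are $K(\mathbb Z/2^i,1)$ and $K(\mathbb Z/3^j,1)$. The join of two such spaces is simply connected and acyclic, and hence contractible. By (P3) and Theorem \ref{mon}, $w$ is a homotopy equivalence.
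\end{example}

\begin{example}
The classical Blakers--Massey theorem is another case of the estimate $m+n+1$. Let $A_1\leftarrow A_0\to A_2$ be Kan fibrations which are $m$-connected and $n$-connected, with $m,n\ge0$. Form
\[
L=A_1\cup(A_0\times\Delta^1)\cup A_2,\quad X=A_1\cup(A_0\times\Delta^1),\quad Y=(A_0\times\Delta^1)\cup A_2,
\]
where $A_1$ is glued along $A_0\times\{0\}$ and $A_2$ along $A_0\times\{1\}$.

For a simplex $x$ of $L$, the pullback $X_x$ is the union of the simplex with the pullback of $A_0\to A_2$ to its face in $A_2$, if it has one. So $X\to L$ is covariant. Its transition maps are equivalences, or inclusions of a point in a fibre of $A_0\to A_2$, and so they are $(n-1)$-connected. Dually, $Y\to L$ is contravariant with $(m-1)$-connected transition maps.

Now $X\simeq A_1$, $Y\simeq A_2$, and $X\times_LY=A_0\times\Delta^1$. By Proposition \ref{simp}, the map $A_0\to A_1\hx_LA_2$ is $(m+n-1)$-connected.
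\end{example}

\section{Homotopy pullbacks through longer zigzags}\label{long}

When $w$ is not an equivalence, one can replace the arrow $Fa\to F'a'$ by a zigzag. The idea is not new. For categories it underlies the Theorems $\mathrm B_n$ of Dwyer, Kan, and Smith \cite{DKS} and of Barwick and Kan \cite{BK}, and Evrard's replacement of a functor (see Shoikhet \cite{Shoikhet}). Abell\'an \cite{Abellan} uses a similar alternating construction for $(\infty,2)$-categories. We record the version for lax and oplax functors, with the estimate that Corollary \ref{conn} adds to it.

For an oplax functor $H:\C\to\B$, let $\B\up H=(\B^{\op}\dn H^{\op})^{\op}$, where $\op$ reverses only the $1$-cells. Its objects are the $1$-cells $Hc\to b$. Start with $\C_0=\A'$ and $H_0=F'$. Put $\C_{k+1}=\B\dn H_k$ for even $k$ and $\C_{k+1}=\B\up H_k$ for odd $k$, and let $H_{k+1}:\C_{k+1}\to\B$ be the projection. For even $k$, an object of $F\dn H_k$ is a zigzag of length $k+1$ from some $Fa$ to some $F'a'$.

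The sections \eqref{S} and their duals give maps $\C_k\to\C_{k+1}$ over $\B$ that induce equivalences. For $k\ge1$, both $H_k$ and these sections are $2$-functors, and the sections are injective on cells. So the union $\C_\infty=\bigcup_{k\ge1}\C_k$ is a bicategory with a $2$-functor $H_\infty:\C_\infty\to\B$. For all $k\le\infty$ we have
\[
\BB\A\hx_{\BB\B}\BB\C_k\simeq\BB\A\hx_{\BB\B}\BB\A'.
\]

\begin{theorem}
$(i)$ If the transition maps of $F$ are $m$-connected and those of $H_k$ are $n$-connected, then the whisker map $\BB(F\dn H_k)\to\BB\A\hx_{\BB\B}\BB\C_k$ is $(m+n+1)$-connected.

$(ii)$ For all $F$ and $F'$, the whisker map gives $\BB(F\dn H_\infty)\simeq\BB\A\hx_{\BB\B}\BB\A'$.
\end{theorem}

\begin{proof}
Part $(i)$ is Corollary \ref{conn} for $F$ and $H_k$.

For $(ii)$, note that $\Du(\C^{\op})=(\Du\C)^{\op}$. By Lemma \ref{model}, the map $\Du\C_k\to\Du\B$ is contravariant for odd $k$ and covariant for even $k\ge2$. The union $E=\Du\C_\infty$ therefore has both properties. For a simplex $x$ and any vertex $i$, compare with the edge of $x$ from $0$ to $i$: it follows that $E_{x(i)}\to E_x$ is an equivalence. Hence $E_{x\sigma}\to E_x$ is an equivalence for every simplicial operator $\sigma$. By \cite[Lemma 2.1]{CHR}, this condition implies that every pullback along $E\to\Du\B$ is a homotopy pullback.

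The $2$-functor $p^*:b_1\dn H_\infty\to b_0\dn H_\infty$ is the pullback along $H_\infty$ of $p^*:b_1\dn\B\to b_0\dn\B$, which induces an equivalence by (F4). So the transition maps of $H_\infty$ are equivalences, and $(i)$ applies with $n=\infty$.
\end{proof}

\section{Appendix: Proofs of Lemmas \ref{identity} and \ref{model}}\label{app}

Let $G:\D\to\B$ be a normal homomorphism and $H:\C\to\D$ an oplax functor. In formulas we suppress the associativity and unit constraints of the bicategories and the invertible constraints of $G$, as coherence allows.

Put $\E=(F\dn G)\times_\D(\D\dn H)$. Its objects are the tuples $(a,f,d,g,c)$ with $f:Fa\to Gd$ and $g:d\to Hc$. Its $1$-cells are the tuples $(u,\beta,v,\gamma,t)$ with
\[
\beta:Gv\circ f_0\Rightarrow f_1\circ Fu,\qquad\gamma:Ht\circ g_0\Rightarrow g_1\circ v.
\]
Its $2$-cells are the triples $(\alpha,\delta,\tau)$ satisfying
\begin{equation}\label{twocell}
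(f_1\circ F\alpha)\cdot\beta=\bar\beta\cdot(G\delta\circ f_0),\qquad (g_1\circ\delta)\cdot\gamma=\bar\gamma\cdot(H\tau\circ g_0).
\end{equation}
There is an oplax functor $\nu:F\dn GH\to\E$, with constraints $(1,\widehat H,1)$, given by
\[
(a,f,c)\mapsto(a,f,Hc,1,c),\quad(u,\beta,t)\mapsto(u,\beta,Ht,1,t),\quad(\alpha,\tau)\mapsto(\alpha,H\tau,\tau).
\]

\begin{lemma}\label{nu}
The oplax functor $\nu$ induces an equivalence on classifying spaces.
\end{lemma}

\begin{proof}
Define $\mu:\E\to F\dn GH$ by
\begin{gather*}
(a,f,d,g,c)\mapsto(a,Gg\circ f,c),\qquad(\alpha,\delta,\tau)\mapsto(\alpha,\tau),\\
(u,\beta,v,\gamma,t)\mapsto\big(u,(Gg_1\circ\beta)\cdot(G\gamma\circ f_0),t\big).
\end{gather*}
It is well defined on $2$-cells by \eqref{twocell}, and it is a $2$-functor by the interchange law. The composite $\mu\nu$ only composes each $f$ with an identity $1$-cell, so the unit constraints give a pseudo-transformation from $\mu\nu$ to the identity.

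We construct a lax transformation $\eta:1_\E\Rightarrow\nu\mu$. Its component at $z=(a,f,d,g,c)$ is
\[
\eta_z=\big(1_a,\ Gg\circ f\circ\widehat F_a,\ g,\ \widehat H_c\circ g,\ 1_c\big).
\]
Let $x=(u,\beta,v,\gamma,t):z_0\to z_1$. The unit axioms for $F$ and $H$ give
\begin{align*}
\nu\mu(x)\circ\eta_{z_0}&=\big(u,\ (Gg_1\circ\beta)\cdot(G\gamma\circ f_0),\ Ht\circ g_0,\ 1,\ t\big),\\
\eta_{z_1}\circ x&=\big(u,\ Gg_1\circ\beta,\ g_1\circ v,\ \gamma,\ t\big).
\end{align*}
So $\widehat\eta_x=(1,\gamma,1)$ satisfies \eqref{twocell}, and is a $2$-cell from the first $1$-cell to the second.

The axioms for a lax transformation need checking only in the middle entry. There, naturality in $2$-cells is the second equation of \eqref{twocell}. The composition axiom says that the $2$-cell $\gamma$ of a composite is $(\gamma_2\circ v_1)\cdot(Ht_2\circ\gamma_1)\cdot(\widehat H\circ g_0)$. The unit axiom says that the $2$-cell $\gamma$ of an identity is $\widehat H_c\circ g$. Both hold by the definition of $\D\dn H$. By (F1), $\BB\mu$ is a homotopy inverse of $\BB\nu$.
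\end{proof}

\begin{lemma}\label{contract}
For an object $d$ of $\D$, let $E=\Du(\D\dn d)$ and $e=(d,1_d)$. There is a homotopy $E\times\Delta^1\to E$ from the identity to the constant map at $e$, stationary at $e$.
\end{lemma}

\begin{proof}
Take $H=d$ and keep only the last three entries in the formulas for $\eta$. This gives a lax transformation $\zeta$ from the identity of $\D\dn d$ to the constant normal homomorphism at $e$, with $\zeta_e=1_e$.

As in the proof of \cite[Proposition 7.1]{CCG}, $\zeta$ determines a normal lax functor $\Theta:(\D\dn d)\times[1]\to\D\dn d$ with these two restrictions at $0$ and $1$. It has $\Theta(x,0\to1)=\zeta_{z_1}\circ x$ for $x:z_0\to z_1$, and its remaining constraints are given by associativity and by $\widehat\zeta$.

The $1$-cell $\Theta(1_e,0\to1)=1_e\circ1_e$ is isomorphic to $1_e$. Replace it by $1_e$, and transport the action on $2$-cells and the constraints along this isomorphism. The result is again a normal lax functor with the same two restrictions. Since $\Du$ preserves products, applying it gives the required homotopy.
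\end{proof}

\begin{proof}[Proof of Lemma \ref{identity}]
Take $G=1_\B$ and $H=F'$. Then $\nu$ and $S$, with the identities of $F\dn\B$ and $\B$, form a strictly commuting map of squares
\[
\vcenter{\xymatrix@R=18pt{F\dn F'\ar[r]^-{P'}\ar[d]_{\bar F'}&\A'\ar[d]^{F'}\\ F\dn\B\ar[r]^-{P'}&\B}}
\quad\longrightarrow\quad
\vcenter{\xymatrix@R=18pt{F\dn\B\dn F'\ar[r]\ar[d]&\B\dn F'\ar[d]^{P}\\ F\dn\B\ar[r]^-{P'}&\B.}}
\]
All four components induce equivalences. So $w_{1_\B}$ is equivalent to the whisker map of the left square,
\[
\BB(F\dn F')\to\BB(F\dn\B)\hx_{\BB\B}\BB\A'.
\]
Up to homotopy, $w$ is this map followed by the map to $\BB\A\hx_{\BB\B}\BB\A'$ defined by $\BB P$ and $\BB\omega'$. The latter is an equivalence by (F4).
\end{proof}

\begin{proof}[Proof of Lemma \ref{model}]
By (F2), for a normal lax functor $x:\D\to\B$ we have $\Du(x\dn F')\cong\Du\D\times_LY$. Here we use that a lax functor into $x\dn F'$ is normal exactly when its projections to $\D$ and $\B\dn F'$ are. For $\D=[n]$, this identifies $Y_{x(0)}\to Y_x$ with $\Du J$. By (F3), $Y$ is contravariant and $Y(p)\simeq p^*$. For $x=G$, it gives $\Du(G\dn F')\cong Y_D$.

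Let $V=\Du(F\dn\B)$, mapped to $L$ by $P'$. The constraints of $G$ are invertible. So a normal lax functor $[n]\to F\dn G$ is the same as a normal lax functor $y:[n]\to\D$ together with a normal lax functor $[n]\to F\dn\B$ lying over $Gy$. Thus
\[
\Du(F\dn G)\cong V_D,\qquad \Du(F\dn G\dn F')\cong V_D\times_DY_D.
\]
Factor $V\to L$ as a left cell complex $V\to X$ followed by a left fibration $X\to L$. By Lemma \ref{leftfib}, $X$ is covariant. In the same way, factor $V_D\to D$ as $V_D\to X'\to D$.

We claim that for each object $d$ of $\D$, the map of fibres $(V_D)_d\to X'_d$ is an equivalence. Let $E=\Du(\D\dn d)$, which is contravariant over $D$ by the first paragraph. Including the fibres over $e$ gives a commutative square
\[
\xymatrix@R=18pt{(V_D)_d\ar[r]\ar[d]&V_D\times_DE\ar[d]\\ X'_d\ar[r]&X'\times_DE.}
\]
The top map is $\Du\nu$ for $H=d$, in which case $\nu$ is a normal homomorphism. It is an equivalence by Lemma \ref{nu}. The right map is an equivalence by Corollary \ref{cells}$(i)$, and the bottom map by Lemmas \ref{leftfib} and \ref{contract}. This proves the claim. For $G=1_\B$ and $X'=X$, it says that $V_b\to X_b$ is an equivalence for every object $b$.

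Since $X_D\to D$ is a left fibration, the map $V_D\to X_D$ extends to a map $X'\to X_D$ over $D$. By the claim and its special case, this is an equivalence on the fibre over every vertex. Both sides are covariant, so it is an equivalence over every simplex. By (G), $X'\times_DE\to X_D\times_DE$ is then an equivalence for every $E\to D$.

If $E\to D$ is contravariant, then $V_D\times_DE\to X'\times_DE$ is also an equivalence, by Corollary \ref{cells}$(i)$. Taking $E=D$ and $E=Y_D$, we conclude that $V_D\to X_D$ and $V_D\times_DY_D\to M_D$ are equivalences. By (F1), $w_G\simeq w_D$.

Finally, the cases $G=b_0$ and $G=p$ identify $X(p)$ with the map induced by the inclusion $F\dn b_0\to F\dn p$. By (F3), this is equivalent to $p_*$.
\end{proof}

\end{document}
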